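\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A Short Proof of a Quadratic Bound for the Manickam--Mikl\'{o}s--Singhi Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recently settled conjecture of Manickam, Mikl\'{o}s, and Singhi asserts that from $n \geq 4k$ real numbers with nonnegative sum one can choose $k$ numbers with nonnegative sum in at least $\binom{n-1}{k-1}$ ways. Chowdhury, Sarkis, and Shahriari used eigenvalues to prove this, and to determine the case of equality, for $n \geq 8k^{2}$. We give a short, self-contained proof of their theorem that works for $n \geq 3k^{2}$. It consists of one double count, applied twice.
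\end{abstract}

\section{Introduction}
\label{sec:intro}

The following problem goes back to two 1988 papers of Manickam, Mikl\'{o}s, and Singhi \cite{mm, ms}.

\begin{conjecture}
\label{conj:MMS}
Let $k \geq 1$ and $n \geq 4k$. If $n$ real numbers have nonnegative sum, then so do at least $\binom{n-1}{k-1}$ of their $k$-element subsets.
\end{conjecture}

Throughout, the numbers may repeat and are distinguished by their indices. We call a subset \emph{negative} or \emph{nonnegative} according to its sum. The $k$-element subsets that contain a given element form the \emph{star} on that element. For the numbers $n-1, -1, \ldots, -1$, the nonnegative $k$-element subsets are exactly the star on the first number, so the bound cannot be raised. Stars are also the extremal families in the Erd\H{o}s--Ko--Rado theorem \cite{ekr}, with which Conjecture~\ref{conj:MMS} is often compared.

Early work covered the case $k \mid n$ \cite{ms} and ranges in which $n$ is at least exponential in $k$ \cite{mm, Tyomkyn}. Alon, Huang, and Sudakov \cite{ahs} reached $n \geq 33k^{2}$ using Feige's inequality, Frankl \cite{frankl} found a short proof for $n \geq 3k^{3}/2$, and Pokrovskiy \cite{Pokrovskiy} obtained the linear range $n \geq 10^{46}k$. Chowdhury, Sarkis, and Shahriari \cite{CSSquadratic, CSS} proved the bound and characterized equality for $n \geq 8k^{2}$, by means of Bose--Mesner matrices and random partitions. In 2026 the whole conjecture was proved by Fan and Chen \cite{FC}, who also characterize equality, by Iarovikova, Kupavskii, and Tian \cite{IKT}, and by Wen and Lv \cite{WL}. A preprint of Liu \cite{Liu} extends the bound to $3n > 10k$. The proofs in \cite{FC, IKT} combine the eigenvalues of the Johnson scheme with delicate estimates for second or fourth moments.

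Our purpose is to show that the quadratic range needs none of these tools. The theorem below contains the main result of Chowdhury, Sarkis, and Shahriari \cite[Theorem 1.2]{CSSquadratic}, with $3k^{2}$ in place of $8k^{2}$. The statement itself follows from the 2026 results; our contribution is the proof.

\begin{theorem}
\label{thm:quadratic}
Let $k \geq 1$ and $n \geq 3k^{2}$, and let $X$ consist of real numbers $x_{1} \geq \cdots \geq x_{n}$ with nonnegative sum. Then $X$ has at least $\binom{n-1}{k-1}$ nonnegative $k$-element subsets. If it has exactly this many, then they form the star on $x_{1}$.
\end{theorem}

As in \cite{ahs, CSSquadratic}, we count separately the nonnegative subsets that contain $x_{1}$ and those that avoid a negative subset on $x_{1}$. Passing to the complement of a negative subset goes back to \cite{mm}, and Alon, Huang, and Sudakov reuse an estimate for the largest element inside this complement when proving their Hilton--Milner type theorem. Bounding a total weight by the number of nonnegative subsets times the largest possible sum is a device from \cite{CSSquadratic, HuangSudakov}. The closest earlier work is \cite[Lemma 3.1]{FC} and \cite[Lemma 10]{IKT}. Both lemmas contain inequality \eqref{lower} below, in probabilistic form, as an input to the higher moment estimates. What we add is the observation that this inequality and the trivial bound \eqref{upper} already supply both counts. No eigenvalues, higher moments, or partitions are needed, and no result from the literature is assumed.

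\section{Bounds from Double Counting}
\label{sec:doublecounting}

In this section we show that the star on a largest element has few negative members, compared with the total number of nonnegative subsets. We write $b_{S}$ for the sum of a subset $S$.

\begin{lemma}
\label{lem:star}
Let $X$ consist of $n > k$ real numbers with nonnegative sum, and let $x_{1}$ be a largest one. If $N$ of the $k$-element subsets of $X$ are nonnegative, and $D$ of those containing $x_{1}$ are negative, then
\begin{equation}
\label{star}
D \leq \frac{k^{2}}{n-k} \, N.
\end{equation}
\end{lemma}

\begin{proof}
Subtracting the mean from every number cannot decrease $D$ or increase $N$, so we may assume that $b_{X} = 0$. We may also assume that $D > 0$. Then the numbers are not all zero, so $x_{1} > 0$. Below, $S$ ranges over the $k$-element subsets of $X$.

Call a $(k-1)$-element subset $R \subset X \setminus \{x_{1}\}$ \emph{bad} if $b_{R} < -x_{1}$. There are exactly $D$ bad sets. Since $x_{1}$ is largest, all $n-k+1$ sets $S$ that contain a bad set $R$ are negative, and
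\[
\sum_{S \supset R} b_{S} = (n-k+1)b_{R} + b_{X \setminus R} = (n-k)b_{R} < -(n-k)x_{1}.
\]
Each $S$ contains at most $k$ bad sets, so summing over all bad $R$ gives
\begin{equation}
\label{lower}
(n-k)x_{1}D \leq k \sum_{b_{S} < 0} |b_{S}|.
\end{equation}
On the other hand, $\sum_{S} b_{S} = \binom{n-1}{k-1} b_{X} = 0$ and every $b_{S}$ is at most $kx_{1}$. Hence,
\begin{equation}
\label{upper}
\sum_{b_{S} < 0} |b_{S}| = \sum_{b_{S} \geq 0} b_{S} \leq kx_{1}N.
\end{equation}
Substituting \eqref{upper} into \eqref{lower} and dividing by $(n-k)x_{1}$ gives \eqref{star}.
\end{proof}

\section{Bounds from a Negative Subset}
\label{sec:negative}

We now apply Lemma~\ref{lem:star} to the complement of a negative subset.

\begin{lemma}
\label{lem:disjoint}
Let $X$ consist of $n > 2k$ real numbers with nonnegative sum, and let $T$ be a negative $k$-element subset. The number $N'$ of nonnegative $k$-element subsets of $X \setminus T$ satisfies
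\begin{equation}
\label{disjoint}
\binom{n-k-1}{k-1} \leq \left( 1 + \frac{k^{2}}{n-2k} \right) N'.
\end{equation}
\end{lemma}

\begin{proof}
The $n-k$ numbers in $X \setminus T$ have positive sum. In $X \setminus T$, the star on a largest element has $\binom{n-k-1}{k-1}$ members. At most $N'$ of them are nonnegative, and by Lemma~\ref{lem:star} at most $k^{2}N'/(n-2k)$ of them are negative.
\end{proof}

\section{Proof of Theorem~\ref{thm:quadratic}}
\label{sec:proof}

It remains to add the two counts.

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Put $M = \binom{n-1}{k-1}$, and let $N$ be the number of nonnegative $k$-element subsets of $X$. If every member of the star on $x_{1}$ is nonnegative, then $N \geq M$, and equality means that no other $k$-element subset is nonnegative. This covers $k=1$, since $x_{1} \geq 0$.

Suppose then that $k \geq 2$ and that some $k$-element subset $T$ containing $x_{1}$ is negative. We show that $N > M$. Since $n \geq 3k^{2}$ and $k \geq 2$, we have $n-k \geq 5k^{2}/2$ and $n-2k \geq 2k^{2}$. Moreover, at most $k\binom{n-2}{k-2}$ of the $(k-1)$-element subsets of an $(n-1)$-element set meet $k$ given elements, so
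\[
\binom{n-k-1}{k-1} \geq M - k\binom{n-2}{k-2} = \left( 1 - \frac{k(k-1)}{n-1} \right) M \geq \frac{2}{3} M.
\]

By Lemma~\ref{lem:star}, at least $M - \frac{2}{5}N$ nonnegative $k$-element subsets contain $x_{1}$. By Lemma~\ref{lem:disjoint}, at least $\frac{2}{3} \cdot \frac{2}{3} M$ nonnegative $k$-element subsets avoid $T$, and hence avoid $x_{1}$. Therefore
\[
N \geq M - \frac{2}{5}N + \frac{4}{9}M,
\]
that is, $N \geq \frac{65}{63}M > M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ahs}
N.~Alon, H.~Huang, and B.~Sudakov.
Nonnegative $k$-sums, fractional covers, and probability of small deviations.
\emph{J. Combin. Theory Ser. B}, 102:784--796, 2012.

\bibitem{CSSquadratic}
A.~Chowdhury, G.~Sarkis, and S.~Shahriari.
A new quadratic bound for the Manickam--Mikl\'{o}s--Singhi conjecture.
arXiv:1403.1844, 2014.

\bibitem{CSS}
A.~Chowdhury, G.~Sarkis, and S.~Shahriari.
The Manickam--Mikl\'{o}s--Singhi conjectures for sets and vector spaces.
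\emph{J. Combin. Theory Ser. A}, 128:84--103, 2014.

\bibitem{ekr}
P.~Erd\H{o}s, C.~Ko, and R.~Rado.
Intersection theorems for systems of finite sets.
\emph{Quart. J. Math. Oxford Ser. (2)}, 12:313--320, 1961.

\bibitem{FC}
L.~Fan and Y.~Chen.
A proof of the Manickam--Mikl\'{o}s--Singhi conjecture.
arXiv:2611.41040.

\bibitem{frankl}
P.~Frankl.
On the number of nonnegative sums.
\emph{J. Combin. Theory Ser. B}, 103:647--649, 2013.

\bibitem{HuangSudakov}
H.~Huang and B.~Sudakov.
The minimum number of nonnegative edges in hypergraphs.
\emph{Electron. J. Combin.}, 21(3):P3.7, 2014.

\bibitem{IKT}
E.~Iarovikova, A.~Kupavskii, and A.~Tian.
Proof of the MMS conjecture.
arXiv:2612.08455.

\bibitem{Liu}
S.~Liu.
The sharp uniform constant in the Manickam--Mikl\'{o}s--Singhi problem.
arXiv:2612.40513.

\bibitem{mm}
N.~Manickam and D.~Mikl\'{o}s.
On the number of nonnegative partial sums of a nonnegative sum.
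In \emph{Combinatorics (Eger, 1987)}, volume~52 of \emph{Colloq. Math. Soc. J\'{a}nos Bolyai}, pages 385--392. North-Holland, 1988.

\bibitem{ms}
N.~Manickam and N.~M. Singhi.
First distribution invariants and EKR theorems.
\emph{J. Combin. Theory Ser. A}, 48:91--103, 1988.

\bibitem{Pokrovskiy}
A.~Pokrovskiy.
A linear bound on the Manickam--Mikl\'{o}s--Singhi conjecture.
\emph{J. Combin. Theory Ser. A}, 133:280--306, 2015.

\bibitem{Tyomkyn}
M.~Tyomkyn.
An improved bound for the Manickam--Mikl\'{o}s--Singhi conjecture.
\emph{European J. Combin.}, 33:27--32, 2012.

\bibitem{WL}
J.~Wen and B.~Lv.
Counting nonnegative $k$-sums: The Manickam--Mikl\'{o}s--Singhi conjecture and beyond.
arXiv:2612.12625.

\end{thebibliography}

\end{document}
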